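\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}

\def\Aut{\textup{Aut}}
\def\Ker{\textup{Ker}}
\def\Tr{\textup{Tr}}
\def\dv{\textup{div}}

\begin{document}
\title[On the lifting criteria for $C_{p^s}\rtimes C_m$]{A short proof of the lifting criteria for representations of the metacyclic groups $C_{p^s}\rtimes C_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf ABSTRACT.} Let $G=C_{p^s}\rtimes C_m$, where $p\nmid m$ and $C_m$ acts faithfully on $H=C_{p^s}$. Let $R$ be a complete discrete valuation ring of characteristic $0$ which contains the $p^s$-th roots of unity and has an algebraically closed residue field $k$ of characteristic $p$. Dang and Vasiu determined the $k[G]$-modules that have a lift $\mathcal V$ to $R$, and those that have one with $\mathcal V^H=\{0\}$. We prove their theorem by elementary linear algebra. The same argument gives all the possible ranks of $\mathcal V^H$. We also show by a Riemann--Roch count that $H^0(X,\Omega_X)$ has a lift with $\mathcal V^H=\{0\}$ whenever $G$ acts faithfully on a smooth projective curve $X$ over $k$ with $X/H$ rational.

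\bigskip\noindent
{\bf KEY WORDS:} curve, differential form, graded module, lattice, lift, metacyclic group, and representation.

\bigskip\noindent
{\bf MSC 2020: 14H30, 14H37, 20C10, and 20C20.}

\section{Introduction}\label{S1}

For integers $i$ and $j$, we write $\llbracket i,j\rrbracket$ for $\{i,i+1,\ldots,j\}$, and for $l\ge 1$ we write $C_l$ for $\mathbb Z/l\mathbb Z$. We fix a prime $p$, positive integers $s$ and $m$ with $p\nmid m$, and a group
$$G=H\rtimes_{\chi}\Sigma,\qquad H=\langle\tau\rangle\cong C_{p^s},\qquad \Sigma=\langle\sigma\rangle\cong C_m.$$
{\it In the whole paper, $\chi:\Sigma\rightarrow\Aut(H)=(\mathbb Z/p^s\mathbb Z)^{\times}$ is injective.} The kernel of $(\mathbb Z/p^s\mathbb Z)^{\times}\rightarrow\mathbb F_p^{\times}$ is a $p$-group, so the image of $\chi(\sigma)$ in $\mathbb F_p^{\times}$ has order $m$. Hence $m\mid p-1$, and we can write
$$N:=p^s-1=mn.$$

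We also fix an algebraically closed field $k$ of characteristic $p$. We denote its ring of Witt vectors by $R_0$, and the ring obtained from $R_0$ by adjoining the $p^s$-th roots of unity by $R_s$. The letter $R$ stands for the valuation ring of a finite extension $B$ of $R_0[\frac1p]$, and $\upsilon$ for a uniformizer of $R$. Let $\zeta\in R_0$ be the primitive $m$-th root of unity which is congruent to $\chi(\sigma)$ modulo $p$. All modules are finitely generated.

\begin{definition}\label{D1}
A lift to $R$ of a $k[G]$-module $V$ is an $R[G]$-module $\mathcal V$, free over $R$, with $\mathcal V/\upsilon\mathcal V\cong V$. We denote the rank of $\mathcal V^H$ by $r_{\mathcal V}$.
\end{definition}

{\bf Motivation.} If an action of $G$ on a curve $X$ over $k$ lifts to $R$, then so does the $k[G]$-module $H^0(X,\Omega_X)$. When $X/H$ is rational, the resulting lift has no non-zero $H$-invariants. Kontogeorgis and Terezakis \cite{KT2} proposed this as an obstruction to lifting Harbater--Katz--Gabber (HKG) covers $X\rightarrow X/G$. For such a cover, $X/G\cong\mathbb P^1_k$, one branch point is totally ramified, and there is at most one other branch point, which is tame. Dang and Vasiu \cite{DV} showed that the obstruction always vanishes. We obtain their result in the following form.

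\begin{theorem}\label{T1}
Let $G$ act faithfully on a connected smooth projective curve $X$ over $k$. Suppose that $X/H$ is rational, as is the case when $X\rightarrow X/G$ is an HKG cover. If $R_s\subset R$, then $H^0(X,\Omega_X)$ has a lift $\mathcal V$ to $R$ with $r_{\mathcal V}=0$.
\end{theorem}

Outside the HKG case, $m$ is assumed to be even in \cite{DV}, Thm.\ 1.2 and to be $2$ in \cite{DV}, Thm.\ 12.2. No such assumption is needed here. Theorem \ref{T1} rests on the classification of the liftable $k[G]$-modules, which is our main subject.

{\bf Invariants.} Let $V$ be a $k[G]$-module. For $a\in C_m$, let $V^{(a)}$ be the subspace on which $\sigma$ acts as $\zeta^a$. Following \cite{DV}, we define the {\it character function} $\ell_V$ and its minimum $\eta_V$ by
$$\ell_V(a):=\dim_k(V^{(a)}),\qquad \eta_V:=\min_{a\in C_m}\ell_V(a).$$
Another primitive $m$-th root of unity in place of $\zeta$ would only permute the indices $a$, which affects none of the statements below.

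We decompose $V$ into indecomposable modules. Let $\imath_V$ be the number of summands and let $\jmath_V$ be the number of projective ones. Let $V_1$ be the sum of the projective summands and let $V_0$ be the sum of the others, so that $V=V_0\oplus V_1$. The socle of $V$, over either $k[G]$ or $k[H]$, is $V^H$. The classification \cite{DV}, Thm.\ 1.5 reads as follows.

\begin{theorem}[{\bf Dang--Vasiu}]\label{T2}
For a $k[G]$-module $V$ we have:

\medskip
{\bf (1)} Every lift $\mathcal V$ of $V$ to $R$ satisfies
$$\max\Bigl(\jmath_V,\sum_{a\in C_m}[\ell_V(a)-\eta_V]\Bigr)=\max\bigl(\jmath_V,\dim_k(V)-m\eta_V\bigr)\le r_{\mathcal V}\le\imath_V,$$
and $r_{\mathcal V}$ is a multiple of $m$ when $\ell_V$ is constant.

\smallskip
{\bf (2)} If $R_s\subset R$, then a lift $\mathcal V$ of $V$ to $R$ with $r_{\mathcal V}=0$ exists if and only if $\ell_V$ is constant and $\jmath_V=0$.

\smallskip
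{\bf (3)} If $R_s\subset R$, then the conditions below are equivalent.

\medskip\noindent
{\bf (3.a)} $V$ lifts to $R$.

\smallskip\noindent
{\bf (3.b)} $V_0$ lifts to $R$.

\smallskip\noindent
{\bf (3.c)} $\ell_{V_0}(a)\le\eta_{V_0}+\ell_{V_0^H}(a)$ for all $a\in C_m$.
\end{theorem}

We deduce the three parts from one statement, which also lists the values that $r_{\mathcal V}$ takes. It involves the two functions
$$\alpha_V:=\ell_V-\ell_{V^H}\qquad\textup{and}\qquad\beta_V:=\ell_V-\ell_{V_1^H}.$$

\begin{theorem}\label{T3}
For a $k[G]$-module $V$ we have:

\medskip
{\bf (1)} If $\mathcal V$ is a lift of $V$ to $R$, then $r_{\mathcal V}=\dim_k(V)-me$ for an integer $e$ such that
\begin{equation}\label{EQ1}
\alpha_V(a)\le e\le\beta_V(a)\quad\textup{for all}\;\; a\in C_m.
\end{equation}

{\bf (2)} If $R_s\subset R$ and the integer $e$ satisfies Inequalities (\ref{EQ1}), then $V$ has a lift $\mathcal V$ to $R$ with $r_{\mathcal V}=\dim_k(V)-me$.
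\end{theorem}

{\bf On the proof.} After a change of generator of $R[H]$, an $R[G]$-module becomes a $C_m$-graded $R$-module with an operator $x$ of degree $1$ such that $xF(x)=0$. If $R_s\subset R$, then the polynomial $F$ is congruent to $x^N$ modulo $\upsilon^m$. Inequalities (\ref{EQ1}) say that the ranks of $x$ and $F(x)$ do not increase under reduction.

For the converse, the essential case is a direct sum of at most $m$ Jordan blocks that follow one another around $C_m$. We glue these blocks over $R$ into a nilpotent operator all of whose blocks have sizes divisible by $m$. A perturbation divisible by $\upsilon^m$ turns this operator into a root of $F$. We then undo the gluing modulo $\upsilon$ by rescaling a basis. The rescaling costs at most $m-1$ powers of $\upsilon$, so the perturbation still vanishes modulo $\upsilon$.

{\bf On prior works.} The problem was first studied in \cite{KT1}, where chains of Jordan blocks of total size at most $p^s$ are lifted by bidiagonal matrices. The criterion stated there is sufficient but not necessary (see \cite{DV}, Ex.\ 1.9). The only earlier proof of Theorem \ref{T2} that we know is the one in \cite{DV}, Sects.\ 4 to 8, and several of its ideas are kept here:
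\begin{itemize}
\item the decomposition into cycles of at most $m$ blocks (\cite{DV}, Prop.\ 5.2);
\item the passage to a sublattice in order to split a block, and the use of blocks of size $N$ when a chain is too long (\cite{DV}, Sect.\ 7);
\item the reduction of the general case to the case of a constant character function (\cite{DV}, Sect.\ 8).
\end{itemize}
Two other ingredients are classical. One is the description of $k[G]$-modules by Jordan blocks made of eigenvectors of $\sigma$ (cf.\ \cite{A}, Ch.\ II). The other is the rescaling of a block triangular matrix, which is the usual way to obtain lattices with semisimple reduction over a ramified ring (cf.\ \cite{F}, Ch.\ I).

The simplification comes from using the grading over $R$, from doing all the gluing before the operator is deformed, and from the congruence modulo $\upsilon^m$. The action of $\sigma$ is then given in advance and need not be constructed by successive approximation. We do not need the end-hulls, the nested inductions, the lifts of projective modules, or the computations of Ext groups of \cite{DV}.

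For Theorem \ref{T1}, we extend the count of fixed points made for HKG covers in the proof of \cite{DV}, Thm.\ 12.1, and then check directly a special case of the Chevalley--Weil formula \cite{CW}. This replaces the use in \cite{DV} of ramification jumps, crystalline cohomology, lifts of tame covers, and the Lefschetz formula. Our proofs invoke no result of \cite{DV}, \cite{KT1}, or \cite{KT2}.

Section \ref{S2} sets up the graded language and Section \ref{S3} treats the essential case. Theorems \ref{T3}, \ref{T2}, and \ref{T1} are proved in Sections \ref{S4}, \ref{S5}, and \ref{S6} (respectively). Section \ref{S7} works out one lift explicitly.

\section{Preliminaries on graded modules}\label{S2}

We first replace $\tau-1$ by an eigenvector for the conjugation by $\sigma$.

\begin{lemma}\label{L1}
There exist $t\in R_0[H]$ and $F\in R_0[x]$ with the following properties.

\medskip
{\bf (1)} We have $\sigma t\sigma^{-1}=\zeta t$, the element $t$ generates the augmentation ideal, and $x\mapsto t$ defines an isomorphism $R_0[x]/(xF)\cong R_0[H]$.

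\smallskip
{\bf (2)} We have $F=\prod_{j=1}^n(x^m-\lambda_j^m)$, where $\lambda_1,\ldots,\lambda_n$ are non-zero elements of the maximal ideal of $R_s$. In particular, $F(0)\neq 0$ and $F\equiv x^N\pmod p$.
\end{lemma}

\begin{proof}
Let
$$t:=\frac1m\sum_{i=0}^{m-1}\zeta^{-i}\sigma^i(\tau-1)\sigma^{-i}.$$
Then $\sigma t\sigma^{-1}=\zeta t$. In $k[H]$ we have $\sigma^i(\tau-1)\sigma^{-i}\equiv\zeta^i(\tau-1)$, and hence $t\equiv\tau-1$, modulo $(\tau-1)^2$. So $1,t,\ldots,t^N$ is a basis of $k[H]$, and therefore of $R_0[H]$ by Nakayama's Lemma. Thus $R_0[H]\cong R_0[x]/(P)$ for a monic polynomial $P$ of degree $p^s$. The augmentation maps $t$ to $0$, so its kernel is generated by $t$.

Each of the $p^s$ characters $\psi:H\rightarrow R_s^{\times}$ extends to $R_0[H]$. The values $\psi(t)$ are distinct because $t$ generates this algebra, so they are all the roots of $P$. They lie in the maximal ideal of $R_s$ because every $\psi$ reduces to the trivial character. The trivial character gives the root $0$. Composing $\psi$ with the conjugation by $\sigma$ multiplies $\psi(t)$ by $\zeta$. Hence the $N$ non-zero roots form $n$ orbits $\{\zeta^a\lambda_j\mid a\in C_m\}$, and we take $F:=P/x$.
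\end{proof}

Let $S\in\{k,R\}$. By a {\it graded module} over $S$ we mean an $S[x]$-module $M$, free of finite rank over $S$, with a decomposition $M=\oplus_{a\in C_m}M^{(a)}$ over $S$ such that $xM^{(a)}\subset M^{(a+1)}$. Submodules and homomorphisms are understood to respect the grading. Polynomials in $x^m$, such as $F$ and $x^N$, act with degree $0$.

For $a\in C_m$ and $b\ge 1$, the {\it block} of size $b$ that starts at $a$ is
$$L(a,b):=R[x]/(x^b),\qquad\textup{with $x^i$ in degree $a+i$}.$$
Let $\overline L(a,b)$ be its reduction modulo $\upsilon$.

\begin{lemma}\label{L2}
{\bf (1)} The $S[G]$-modules that are free over $S$ are the same as the graded modules over $S$ annihilated by $xF$. This identification commutes with the reduction modulo $\upsilon$, and under it $M^H=\Ker(x)$.

\smallskip
{\bf (2)} Each $k[G]$-module is a direct sum of blocks $\overline L(a,b)$ with $b\le N+1$. Such a block is indecomposable, and it is projective if and only if $b=N+1$.

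\smallskip
{\bf (3)} For a $k[G]$-module $V$ and $a\in C_m$, the restrictions of $x$ and $x^N$ to $V^{(a)}$ have ranks $\alpha_V(a)$ and $\ell_V(a)-\beta_V(a)$ (respectively).
\end{lemma}

\begin{proof}
As $m$ is invertible in $S$, an $S[G]$-module $M$ is the direct sum of the eigenspaces $M^{(a)}:=\Ker(\sigma-\zeta^a)$. Letting $x$ act as $t$ gives a graded module annihilated by $xF$. Conversely, such a graded module is an $S[H]$-module by Lemma \ref{L1}(1), and we let $\sigma$ act on $M^{(a)}$ as $\zeta^a$. The required commutation rule between $\sigma$ and $S[H]$ holds because it holds for the generator $t$. As $t$ generates the augmentation ideal, $M^H=\Ker(x)$. This proves part (1).

Over $k$ we have $xF=x^{N+1}$. Recall that a Jordan basis for $x$ is obtained by choosing, for each $b$, a basis of a complement of $\Ker(x^{b-1})+x\Ker(x^{b+1})$ in $\Ker(x^b)$ and applying $1,x,\ldots,x^{b-1}$ to it. These subspaces are graded, so the chosen vectors can be taken homogeneous. This gives the decomposition into blocks. A block is indecomposable as $\Ker(x)$ is a line in it. As $p\nmid m$, it is projective if and only if it is free over $k[H]=k[x]/(x^{N+1})$. This proves part (2).

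Part (3) follows from $\Ker(x)=V^H$ and from the identity $x^NV=V_1^H$, which holds by part (2).
\end{proof}

\section{On lifts of modules with constant character functions}\label{S3}

The first lemma glues consecutive blocks without creating a block of size greater than $N$. The second one separates them again modulo $\upsilon$.

\begin{lemma}\label{L3}
For $i\in\llbracket1,l\rrbracket$, let $L_i=L(a_i,b_i)$ with $b_i\le N$, and suppose that $a_{i+1}=a_i+b_i$ for $i<l$. Let $b\in\llbracket1,N\rrbracket$ be congruent to $b_1+\cdots+b_l$ modulo $N$. Then there exists a direct sum $Q$ of blocks of size $N$ such that $W:=L(a_1,b)\oplus Q$ has a filtration by graded submodules whose successive quotients are $L_1,\ldots,L_l$ in some order.
\end{lemma}

\begin{proof}
For $l=1$ we take $Q=\{0\}$. Let $l\ge 2$, and let $W'=L(a_1,c)\oplus Q'$ be given by induction for $L_1,\ldots,L_{l-1}$. As $m\mid N$, we have $a_l=a_1+c$.

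If $c+b_l\le N$, then $b=c+b_l$, and $1\mapsto x^c$ defines an exact sequence
$$0\rightarrow L_l\rightarrow L(a_1,b)\rightarrow L(a_1,c)\rightarrow 0.$$

If $c+b_l>N$, then $b=c+b_l-N\le c$, and $1\mapsto(1,x^{N-c})$ defines an exact sequence
$$0\rightarrow L(a_1,c)\rightarrow L(a_1,b)\oplus L(a_l,N)\rightarrow L_l\rightarrow 0.$$
Indeed, $(1,x^{N-c})$ is homogeneous of degree $a_1$ and its annihilator is $(x^c)$. The quotient by it is generated by $(0,1)$, of degree $a_l$, subject to the relations $x^N=0$ and $x^{N-c+b}=x^{b_l}=0$.

In either case, let $W$ be the direct sum of the middle term and $Q'$. It is an extension of $W'$ by $L_l$ or of $L_l$ by $W'$, so the filtration of $W'$ induces the desired filtration of $W$.
\end{proof}

\begin{lemma}\label{L4}
Let $W$ be a graded module over $R$ with a filtration $\{0\}=W_0\subset W_1\subset\cdots\subset W_l=W$ by graded submodules such that each $W_i/W_{i-1}$ is free over $R$. Let $y$ be an $R$-linear endomorphism of $W$ with $(y-x)W\subset\upsilon^lW$. Then
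$$\mathcal U:=W_1+\upsilon W_2+\cdots+\upsilon^{l-1}W_l$$
is stable under $x$ and $y$, these two operators agree on $\mathcal U/\upsilon\mathcal U$, and we have an isomorphism of graded modules
$$\mathcal U/\upsilon\mathcal U\cong\oplus_{i=1}^l(W_i/W_{i-1})\otimes_Rk.$$
\end{lemma}

\begin{proof}
We choose graded $R$-module complements, $W_i=W_{i-1}\oplus D_i$, and homogeneous bases of the $D_i$. The matrix of $x$ consists of blocks $x_{ij}:D_j\rightarrow D_i$, which are zero for $i>j$. We have $\mathcal U=\oplus_{i=1}^l\upsilon^{i-1}D_i$, and in the rescaled basis the blocks become $\upsilon^{j-i}x_{ij}$. Only the diagonal ones survive modulo $\upsilon$, which gives the isomorphism. Finally, $\upsilon^{l-1}W\subset\mathcal U\subset W$ implies that $(y-x)\mathcal U\subset\upsilon^lW\subset\upsilon\mathcal U$.
\end{proof}

\begin{proposition}\label{P1}
Suppose that $R_s\subset R$. Let $U$ be a $k[G]$-module such that $\ell_U$ is constant and $x^NU=\{0\}$. Then $U$ has a lift to $R$ which is annihilated by $F$.
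\end{proposition}

\begin{proof}
By Lemma \ref{L2}(2), $U$ is a direct sum of blocks $\overline L(a_i,b_i)$ with $b_i\le N$. We form a directed graph on the vertex set $C_m$ with one edge $a_i\rightarrow a_i+b_i$ for each block; loops and multiple edges are allowed. The dimension of the kernel of $x:U^{(a-1)}\rightarrow U^{(a)}$ is the number of edges that end at $a$, and the dimension of its cokernel is the number of edges that start at $a$. These numbers are equal as $\ell_U$ is constant. Hence the edges can be partitioned into directed cycles without repeated vertices: follow edges until a vertex repeats, delete the cycle so found, and continue.

It suffices to lift the sum of the blocks in one cycle. So we can assume that
$$U=\oplus_{i=1}^l\overline L(a_i,b_i),\qquad 1\le l\le m,\qquad m\mid b_1+\cdots+b_l,$$
and that $a_{i+1}=a_i+b_i$ for $i<l$. Let $W$ be the filtered module of Lemma \ref{L3}. As $m$ divides both $N$ and $b_1+\cdots+b_l$, it is a direct sum of blocks of the form $L(a,md)$ with $d\in\llbracket1,n\rrbracket$.

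The polynomial $F_d:=\prod_{j=1}^d(x^m-\lambda_j^m)\in R[x^m]$ divides $F$. As each $\lambda_j$ lies in $\upsilon R$, we have
\begin{equation}\label{EQ2}
F_d\equiv x^{md}\pmod{\upsilon^m}.
\end{equation}
On each block $L(a,md)$ of $W$, let $y$ be the operator whose matrix in the basis $1,x,\ldots,x^{md-1}$ is the companion matrix of $F_d$. The resulting endomorphism $y$ of $W$ satisfies $F(y)=0$, and it has degree $1$ because $F_d\in R[x^m]$. By Congruence (\ref{EQ2}) and $l\le m$, we have
$$(y-x)W\subset\upsilon^mW\subset\upsilon^lW.$$
So Lemma \ref{L4} applies. The lattice $\mathcal U$, with $y$ as its operator, is a graded module which is annihilated by $F$ and reduces to $U$. It is a lift of $U$ by Lemma \ref{L2}(1).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

{\bf Proof of part (1).} As $F(0)\neq 0$, the polynomials $x$ and $F$ are coprime in $B[x]$. So we have a graded decomposition
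$$\mathcal V\otimes_RB=\Ker(x)\oplus\Ker(F),$$
where $F$ is invertible on the first summand and $x$ is invertible on the second. As $x$ has degree $1$, the $m$ homogeneous components of $\Ker(F)$ have a common dimension $e$. Thus $r_{\mathcal V}=\dim_k(V)-me$, and the restrictions of $x$ and $F$ to $\mathcal V^{(a)}$ have ranks $e$ and $\ell_V(a)-e$ (respectively). The rank of a matrix over $R$ is at least the rank of its reduction, and $F$ reduces to $x^N$. By Lemma \ref{L2}(3) we get
$$\alpha_V(a)\le e\qquad\textup{and}\qquad\ell_V(a)-\beta_V(a)\le\ell_V(a)-e.$$
These are Inequalities (\ref{EQ1}).

\smallskip
{\bf Proof of part (2).} As $x^{N+1}V=\{0\}$, we have $xV\subset\Ker(x^N)$. By Lemma \ref{L2}(3), the components of degree $a$ of these two spaces have dimensions $\alpha_V(a-1)\le e$ and $\beta_V(a)\ge e$. So there exists a graded subspace $U$ of $V$ with
$$xV\subset U\subset\Ker(x^N)\qquad\textup{and}\qquad\dim_k(U^{(a)})=e\;\;\textup{for all}\;\;a\in C_m.$$
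It is a submodule because it contains $xV$. By Proposition \ref{P1}, it has a lift $\mathcal U$ annihilated by $F$.

Let $\overline w_1,\ldots,\overline w_r$ be a homogeneous basis of a graded complement of $U$ in $V$; so $r=\dim_k(V)-me$. We define
$$\mathcal V:=\mathcal U\oplus Rw_1\oplus\cdots\oplus Rw_r,$$
where $w_i$ has the degree $a_i$ of $\overline w_i$ and $xw_i$ is any element of $\mathcal U^{(a_i+1)}$ that reduces to $x\overline w_i$. This graded module reduces to $V$. It is annihilated by $xF$ because $x\mathcal V\subset\mathcal U$, so it is a lift of $V$. As $F(0)\neq 0$, the operator $x$ is injective on $\mathcal U$. So its rank on $\mathcal V$ is $me$, and $r_{\mathcal V}=r$.\qed

\section{Proof of Theorem \ref{T2}}\label{S5}

For part (1), we write $r_{\mathcal V}=\dim_k(V)-me$ as in Theorem \ref{T3}(1). Each block has a socle of dimension $1$, so $\dim_k(V^H)=\imath_V$ and $\dim_k(V_1^H)=\jmath_V$. Summing Inequalities (\ref{EQ1}) over $a\in C_m$ gives
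$$\dim_k(V)-\imath_V\le me\le\dim_k(V)-\jmath_V,$$
that is, $\jmath_V\le r_{\mathcal V}\le\imath_V$. From $\beta_V\le\ell_V$ we get $e\le\eta_V$, and hence
$$r_{\mathcal V}\ge\dim_k(V)-m\eta_V=\sum_{a\in C_m}[\ell_V(a)-\eta_V].$$
If $\ell_V$ is constant, then $r_{\mathcal V}=m(\eta_V-e)$.

The `only if' of part (2) follows from part (1). For the `if', we have $\alpha_V\le\ell_V=\beta_V=\eta_V$, so Theorem \ref{T3}(2) applies with $e=\eta_V$.

For part (3), Theorem \ref{T3} says that $V$ lifts to $R$ if and only if $\max\alpha_V\le\min\beta_V$. The quotient of a block of size $mn+1$ by its socle has dimension $n$ in each degree. Therefore
$$\alpha_V=\alpha_{V_0}+n\jmath_V,\qquad\beta_V=\beta_{V_0}+n\jmath_V,\qquad\beta_{V_0}=\ell_{V_0}.$$
So each one of (3.a) and (3.b) is equivalent to $\max\alpha_{V_0}\le\eta_{V_0}$, which is (3.c).\qed

\section{Actions of $G$ on curves: proof of Theorem \ref{T1}}\label{S6}

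Let $V:=H^0(X,\Omega_X)$, and let $\pi:X\rightarrow Y:=X/H$ and $\rho:X\rightarrow Z:=X/\Sigma$ be the quotient morphisms. We write $\textup{g}_Y$ and $\textup{g}_Z$ for the genera.

If $X\rightarrow X/G$ is an HKG cover, then $Y\rightarrow X/G\cong\mathbb P^1_k$ is tame of degree $m$ with at most two branch points. The Riemann--Hurwitz formula gives $2\textup{g}_Y-2\le-2m+2(m-1)$, so $Y$ is indeed rational. By Theorem \ref{T2}(2), it remains to show that $\jmath_V=0$ and that $\ell_V$ is constant whenever $Y\cong\mathbb P^1_k$.

\smallskip
{\bf Step 1: there are no projective summands.} For $\omega\in V$ we have $\sum_{h\in H}h^*\omega=\pi^*\Tr_{\pi}(\omega)$. The trace of a regular differential under a finite separable morphism of smooth curves is regular, and $H^0(Y,\Omega_Y)=\{0\}$. So $\sum_{h\in H}h$ annihilates $V$. As it does not annihilate $k[H]$, we get $\jmath_V=0$.

\smallskip
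{\bf Step 2: the ramification of $\rho$.} From now on we can assume that $m\ge 2$. The group $\Sigma\cong G/H$ acts faithfully on $Y$, and $p\nmid m$. So $Y$ has a coordinate $z$ with $\sigma^*z=\theta z$, where $\theta\in k$ is a primitive $m$-th root of unity. An element $g\in\Sigma\setminus\{1\}$ fixes only the points $0$ and $\infty$ of $Y$.

The group $H$ acts transitively on the set $\pi^{-1}(0)$. The choice of a base point identifies this set with a quotient $\mathbb Z/p^i\mathbb Z$ of $H$, on which $g$ acts by an affine map $h\mapsto\chi(g)h+h_g$. As $\chi(g)\not\equiv1\pmod p$, this map has exactly one fixed point. The fixed point $P_0$ of $\sigma$ is fixed by $g$, so it is that point. In the same way we get a point $P_{\infty}$ above $\infty$. Thus $\rho$ is totally ramified at $P_0$ and $P_{\infty}$ and is \'etale elsewhere.

As a function on $X$, $z$ has a zero at $P_0$ and a pole at $P_{\infty}$. Their orders are powers of $p$, hence congruent to $1$ modulo $m$. As $\dv(z)$ is $\Sigma$-invariant, it follows that
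\begin{equation}\label{EQ3}
\dv(z)=P_0-P_{\infty}+\rho^*D
\end{equation}
for a divisor $D$ on $Z$, necessarily of degree $0$.

\smallskip
{\bf Step 3: the eigenspaces.} Let $\omega$ be a non-zero rational differential on $Z$ and let $K:=\dv(\omega)$. As $\rho$ is tame, $\dv(\rho^*\omega)=\rho^*K+(m-1)(P_0+P_{\infty})$. For $j\in\llbracket0,m-1\rrbracket$, the rational differentials on $X$ on which $\sigma^*$ acts as $\theta^j$ are the $z^j\rho^*(f\omega)$ with $f\in k(Z)$. For $f\neq 0$, Equation (\ref{EQ3}) shows that the divisor of this differential is
$$\rho^*\bigl(\dv(f)+K+jD\bigr)+(m-1+j)P_0+(m-1-j)P_{\infty}.$$
If $j=0$, it is effective if and only if $\dv(f)+K\ge 0$, so the eigenspace in $V$ has dimension $\textup{g}_Z$. If $j\ge 1$, it is effective if and only if
$$\dv(f)+K+jD+\rho(P_0)\ge 0.$$
As $K+jD+\rho(P_0)$ has degree $2\textup{g}_Z-1$, the Riemann--Roch Theorem gives the dimension $\textup{g}_Z$ again. So $\ell_V$ is constant.\qed

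\section{An example}\label{S7}

Both exact sequences of Lemma \ref{L3} occur in the following case.

\begin{ex}\normalfont\label{EX1}
Let $(p,s,m)=(5,1,4)$ and $R=R_1$. Then $F=x^4-\lambda_1^4$. As $t$ generates the augmentation ideal, $\lambda_1$ is a uniformizer of $R$, and we take $\upsilon=\lambda_1$. The module
$$U=\overline L(0,3)\oplus\overline L(3,3)\oplus\overline L(2,2)$$
corresponds to the cycle $0\rightarrow3\rightarrow2\rightarrow0$. Lemma \ref{L3} gives $W=L(0,4)\oplus L(3,4)$, with generators $w$ and $w'$, filtered by $W_1=R[x]x^2w$, $W_2=W_1+R[x](w+xw')$, and $W_3=W$. Let
$$f:=x^2w,\qquad g:=\upsilon(w+xw'),\qquad h:=\upsilon^2w'.$$
The lattice $\mathcal U$ has the basis $f,yf,g,yg,y^2g,h,yh,y^2h$, and
$$y^2f=\upsilon^3g-\upsilon^2yh,\qquad y^3g=\upsilon yf+\upsilon^3h,\qquad y^3h=\upsilon y^2g-\upsilon^2f.$$
These relations give $y^4=\upsilon^4$ on $\mathcal U$. Their right-hand sides vanish modulo $\upsilon$, so $\mathcal U$ reduces to $U$.
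\end{ex}

\end{document}
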